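\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CFL}{\mathrm{CFL}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\wt}{\mathrm{wt}}
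\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title{Dual links and Dehn surgery along cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the surgery formula for the Floer complex of a dual knot is natural in dimension four. For any link in any closed oriented three-manifold, and any rational slopes, we identify the full link Floer complex of the dual link with an explicit mapping cone. This identification computes the map induced by Dehn surgery along any collection of annuli in any cobordism. As a corollary, if one non-trivial surgery along a concordance is a product, then the concordance induces an isomorphism on knot Floer homology.
\end{abstract}
\maketitle

\section{Introduction}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link in a closed, connected, oriented three-manifold $Y$. We fix a parametrized tubular neighborhood of each component, and hence a meridian $\mu_i$ and a longitude $\lambda_i$. Given $r=(p_1/q_1,\dots,p_n/q_n)\in\Q^n$ in lowest terms with $q_i>0$, let $Y_r$ be the result of Dehn surgery on $L$. The cores of the new solid tori form the \emph{dual link} $L_r\subset Y_r$, oriented so that its meridians are the curves $p_i\mu_i+q_i\lambda_i$.

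Surgery can also be performed one dimension higher. A \emph{cobordism} $(W,C)$ from $(Y_0,L_0)$ to $(Y_1,L_1)$ consists of a connected oriented cobordism $W$ and a union $C\subset W$ of $n$ disjoint annuli joining corresponding components. Each annulus has a neighborhood $S^1\times D^2\times I$ which extends the given ones. There is no homological condition on $W$ or $C$. Regluing these neighborhoods according to $r$ gives a cobordism $(W_r,C_r)$ between the dual links. We decorate each annulus with two arcs of the form $\{pt\}\times I$, and write $F_{W,C}$ for the link cobordism map of \cite{Zlink}, summed over all $\mathrm{Spin}^c$ structures.

For a knot, Ozsv\'ath and Szab\'o computed the Floer homology of $Y_r$ as a mapping cone \cite{OSZ,OSQ}. Eftekhary \cite{E} proposed a second filtration on this cone, describing the complex of the dual knot up to quasi-isomorphism. Hedden and Levine \cite{HL} repaired some technical problems in that description. They proved a filtered homotopy equivalence for non-zero integral framings on rationally null-homologous knots; see also \cite{HHSZdual,Ha}. Zemke \cite{Zbord,Zgen} recast the link surgery formula of \cite{MO} as a module $\cX(Y,L)$, extended it to all links, and showed that it computes link Floer complexes in surgered manifolds. Dual links and rational slopes can be reached from his results by taking connected sums with Hopf links (compare \cite{SZ}).

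These results treat one link at a time, and less is known about maps. Diffeomorphisms are studied in \cite{HMSZ}. For a concordance in $S^3\times I$, Guth and Kang \cite{GK} compute the map on the hat version of bordered Floer homology from the knot Floer map. The purpose of this paper is to make the formula for the full complex of the dual link into an isomorphism of functors, for all links, slopes and cobordisms.

To state the result we need some algebra. Let $\F=\Z/2$ and
$$R=\F[u,v],\qquad R'=\F[u',v'],\qquad R_B=\F[U,T^{\pm1}],\qquad U=uv=u'v'.$$
Zemke's algebra $\cK$ has two idempotents, with endomorphism rings $R$ and $R_B$. It has two further generators $\sigma,\tau$ going from the first idempotent to the second, with
$$\sigma u=UT^{-1}\sigma,\qquad \sigma v=T\sigma,\qquad \tau u=T^{-1}\tau,\qquad \tau v=UT\tau .$$
Each component of a link has its own variables. \emph{All rings and modules are completed with respect to the ideal $\fu=(U_1,\dots,U_n)$.} The module $\cX(Y,L)$, whose definition is recalled in section 4, is a type $D$ module over $\cK^{\otimes n}$. Its part in the initial idempotent is the link Floer complex $\CFL(Y,L)$ over $R^{\otimes n}$.

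For $t\in\Z$ put
$$(c_t^-,c_t^+)=\begin{cases}(1,U)&t<0,\\ (u',v')&t=0,\\ (U,1)&t>0.\end{cases}$$
Let $N_A$ and $N_B$ be free $R'$-modules with bases $\{a_t\}_{t\in\Z}$ and $\{b_t\}_{t\in \Z}$. We make $\cN_{p/q}=N_A\oplus N_B$ a $\cK$-module by
\begin{equation}\label{eq:N}
\begin{gathered}
va_t=c_t^+a_{t+q},\qquad ua_{t+q}=c_t^-a_t,\qquad Tb_t=b_{t+q},\\
\sigma a_t=\Big(\prod_{k\ge0}c^+_{t+kq}\Big)b_t,\qquad
\tau a_t=\Big(\prod_{k\ge1}c^-_{t-kq}\Big)b_{t+p}.
\end{gathered}
\end{equation}
Almost all factors in these products equal $1$. Let $\cN_r=\bigotimes_i\cN_{p_i/q_i}$.

\begin{thm}\label{thm:main}
The assignment $(Y,L)\mapsto\cX(Y,L)$ extends to a functor from links and cobordisms to the homotopy category of type $D$ modules over $\cK^{\otimes n}$. The component of $\cX(W,C)$ in the initial idempotent is $F_{W,C}$. For every $(Y,L)$ and every $r\in\Q^n$ there is a homotopy equivalence of complexes over $(R')^{\otimes n}$
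$$\Pi_r:\CFL(Y_r,L_r)\longrightarrow\cX(Y,L)\boxtimes\cN_r,$$
such that for every cobordism $(W,C)$ the following square commutes up to homotopy:
$$\begin{CD}
\CFL((Y_0)_r,(L_0)_r)@>{\Pi_r}>>\cX(Y_0,L_0)\boxtimes\cN_r\\
@V{F_{W_r,C_r}}VV @VV{\cX(W,C)\boxtimes\mathrm{id}}V\\
\CFL((Y_1)_r,(L_1)_r)@>{\Pi_r}>>\cX(Y_1,L_1)\boxtimes\cN_r .
\end{CD}$$
\end{thm}

Thus a single morphism computes the maps for all slopes. Setting $v_i'=1$ forgets the dual link, and shows that the link surgery formula itself is natural under cobordisms.

For a knot, $\cX(Y,K)$ consists of the knot Floer complex $\A$, a complex $\B$ over $R_B$, and two semilinear chain maps $\sigma,\tau:\A\to\B$. Then
$$\cX(Y,K)\boxtimes\cN_{p/q}=\Cone\big(\sigma\otimes\sigma+\tau\otimes\tau:\ \A\otimes_RN_A\longrightarrow\B\otimes_{R_B}N_B\big).$$
For $v'=1$ this is the cone of \cite{OSQ}. A morphism consists of chain maps $f:\A_0\to\A_1$ and $g:\B_0\to\B_1$, together with semilinear homotopies $h_\sigma:\sigma f\simeq g\sigma$ and $h_\tau:\tau f\simeq g\tau$. The theorem says that
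$$F_{W_r,C_r}\simeq\begin{pmatrix}f\otimes1&0\\ h_\sigma\otimes\sigma+h_\tau\otimes\tau&g\otimes1\end{pmatrix},\qquad f=F_{W,C}.$$
For $q>1$ the argument of \cite{E} passes through an integral surgery on the connected sum of $K$ with the core of a lens space. The dual knot of that surgery is the image of the meridian of $K$, rather than $K_{p/q}$ (see \cite[\S1.2]{HL}). Theorem \ref{thm:main} applies to both knots.

In familiar situations the homotopies can be eliminated.

\begin{thm}\label{thm:knots}
Let $(W,C)$ be a cobordism between Seifert framed knots $K_0\subset Y_0$ and $K_1\subset Y_1$ in integer homology spheres. Assume that $W$ is a homology cobordism which induces an isomorphism on $\widehat{\HF}$, for instance $W=Y\times I$. Let $Q=\Cone(F_{W,C})$ and $r=p/q$.
\begin{enumerate}
\item The cone of $F_{W_r,C_r}$ is homotopy equivalent to $Q\otimes_RN_A$, which does not depend on $p$. The map $\widehat F_{W_r}$ on $\widehat\HF$ satisfies
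$$\dim\ker\widehat F_{W_r}+\dim\mathrm{coker}\,\widehat F_{W_r}=q\cdot\dim H_*(Q/UQ).$$
\item If $Y_0$ and $Y_1$ are $L$-spaces, then up to homotopy $\cX(W,C)$ is the only morphism of even degree with $f\simeq F_{W,C}$. In particular, $F_{W,C}$ determines $F_{W_r,C_r}$ for every $r$.
\end{enumerate}
\end{thm}

The $L$-space hypothesis cannot be dropped; see remark \ref{rem:sharp}. The first part has the following consequence, which is analogous to the application of the surgery formula in \cite{E}.

\begin{cor}
Let $C\subset W=Y\times I$ be a concordance between knots in a homology sphere. If $\widehat F_{W_r}$ is an isomorphism for one $r\in\Q$, for instance if $W_r$ is a product, then $C$ induces an isomorphism on $\widehat{\mathrm{HFK}}$. In particular the two knots have the same genus.
\end{cor}
\begin{proof}
By theorem \ref{thm:knots}, $U$ acts invertibly on the finitely generated module $H_*(Q)$. Since $R$ is $U$-adically complete, $H_*(Q)=0$. As $u,v$ is a regular sequence, $Q/(u,v)Q$ is acyclic too.
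\end{proof}

Section 2 lists the facts we use. In sections 3 and 4 we construct $\Pi_r$, combining the curves of \cite{Zgen} with the four marked points of \cite{E}. In section 5 we show that every cobordism can be realized without moving these curves, which gives naturality. In section 6 we use naturality to prove that $\Pi_r$ is an equivalence. That argument adapts Seidel's method of deducing split-generation from a relation among Dehn twists \cite{Se}, and it does not use any earlier mapping cone formula. Section 7 deals with knots in homology spheres.

\section{Facts about polygon maps}

We write $m_k:\CF(\gamma_0,\gamma_1)\otimes\dots\otimes\CF(\gamma_{k-1},\gamma_k)\to\CF(\gamma_0,\gamma_k)$ for the polygon maps, with sides in clockwise order. Our diagrams contain disks $D_1,\dots,D_n$ which the $\alpha$-curves avoid, and each disk contains four marked points. A diagram is \emph{admissible} if it is weakly admissible for every choice of one marked point in each disk. The weight of a polygon will be divisible by $U_i^k$ whenever its four multiplicities in $D_i$ are at least $k$. So in an admissible diagram all sums are finite modulo any power of $\fu$. We achieve admissibility by winding the $\alpha$-curves. As usual, we suppress the continuation maps for changes of almost complex structure.

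\smallskip
\textbf{(F1) Cobordism maps} \cite{Zlink}. A handle decomposition of the exterior of $C$ expresses $F_{W,C}$ as a composite of changes of diagram and of maps for $1$-, $2$- and $3$-handles. The $2$-handle maps may be computed by changing $\alpha$-curves. The homotopy class of the composite is independent of all choices. The maps of decorated link cobordisms satisfy the composition law, and take disjoint unions to tensor products.

\smallskip
\textbf{(F2) Tubes} (see \cite{Zgraph} for disks and triangles, and \cite{HHSZnat} for polygons). Attach a tube to a possibly disconnected multi-diagram, away from the curves. Add a translate of its belt circle to each system of curves, any two translates meeting in two points $\theta^\pm$. If the necks are stretched, then
$$m_k(\x_1\theta^+,\dots,\x_k\theta^+)=m_k(\x_1,\dots,\x_k)\,\theta^+.$$
If one input $\theta^+$ is replaced by $\theta^-$, the coefficient of $\theta^-$ in the output is $m_k(\x_1,\dots,\x_k)$. The $1$-handle map is $\x\mapsto\x\theta^+$, and the $3$-handle map takes the coefficient of $\theta^-$.

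\smallskip
\textbf{(F3) The exact triangle} \cite[\S4]{OSdc}. Let $\alpha^0,\alpha^1,\alpha^2$ be the standard systems of curves for $\infty$-, $(-1)$- and $0$-surgery on a framed knot, with top generators $\theta_j\in\CF(\alpha^{j+1},\alpha^j)$. Modulo $\fu$ we have $m_2(\theta_{j+1},\theta_j)=0$, while $m_3(\theta_{j+2},\theta_{j+1},\theta_j)$ is the top generator for $\alpha^j$ and a translate of it. By associativity and the triangle detection lemma, the Floer complexes of the $\alpha^j$ with any twisted complex of $\beta$-curves form an exact triangle modulo $\fu$. In particular, if the third is contractible, then the first map is a homotopy equivalence. (Apply the detection lemma to the complexes of maps from an arbitrary test complex.)

\smallskip
\textbf{(F4) Vanishing.} A cobordism with $b_2^+>0$ induces the zero map on $\HF^\infty$ \cite[Lemma 8.2]{OS4}. The three-torus has $\HF_{\mathrm{red}}=0$ \cite[Proposition 1.9]{OSabs}.

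\section{Three curves on a torus}

Let $\T=\mathbb R^2/\Z^2$, with $\lambda=(1,0)$ and $\mu=(0,1)$, and fix a slope $p/q$. Let $D\subset D^+$ be the disks of radii $\rho$ and $2\rho$ about $0$, where $\rho=1/100$. We use three curves in general position.

The curve $A$ is $\{x=0\}$. The curve $B$ is the graph $\{x=\varphi(y)\}$ of a function of period $1$. This function equals $\frac12$ for $|y|\le\frac14$. On $[\frac14,\frac34]$ it decreases to $-\rho$, increases to $1+\rho$, and decreases back to $\frac12$. The curve $\ell$ is obtained from the line of slope $p/q$ through $0$ by an isotopy which fixes $0$ and keeps it transverse to the vertical direction. We arrange that $\ell$ meets the band $|x|\le2\rho$ in $q$ horizontal segments with $|y|<\frac14$, and meets $D^+$ only in its horizontal diameter. Note that $A$ and $B$ do not depend on the slope.

In the plane, let $A_j=\{x=j\}$ and $B_j=\{x=j+\varphi(y)\}$, and let $\tilde\ell$ be the lift of $\ell$ through $0$. A point of $A_j$ or $B_j$ with $k-1<y<k$ is said to have \emph{position}
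$$t=qk-pj .$$
Positions are invariant under translation by $(q,p)$.

Put marked points $z_1,z_2,z_3,z_4$ in the north-east, north-west, south-west and south-east quadrants of $D$. Give them variables $\xi_1,\dots,\xi_4$, and set
$$u=\xi_2\xi_3,\qquad v=\xi_1\xi_4,\qquad u'=\xi_1\xi_2,\qquad v'=\xi_3\xi_4 .$$
Let $S_k$ be spanned by the monomials whose exponents satisfy $n_1+n_3-n_2-n_4=k$. Over $R'$, the module $S_0$ is free on $1$ and the positive powers of $u$ and $v$. The module $S_1$ is free on the $\xi_3u^k$ and $\xi_1v^k$ with $k\ge0$. Comparing with \eqref{eq:N}, we may write
$$N_A=S_1a_*\oplus S_0a_1\oplus\dots\oplus S_0a_{q-1},\qquad \xi_3a_*=a_0,\quad \xi_1a_*=a_q,$$
where $a_*$ is a formal symbol.

We now give each intersection point a \emph{label}.
\begin{itemize}
\item Let $x_j=\tilde\ell\cap A_j$. Its label is $a_*$ if $q\mid j$. Otherwise its label is $a_t$, where $t\in\{1,\dots,q-1\}$ is its position.
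\item A point of $\tilde\ell\cap B_j$ in position $t$ has label $b_t$.
\item The two points of $A\cap B$ coming from $A_j\cap B_j$ have label $\sigma$, and the two coming from $A_j\cap B_{j-1}$ have label $\tau$. In each pair, the point where the rising curve $B$ crosses $A$ from right to left is called $\theta_\sigma$, respectively $\theta_\tau$.
\item We also use small Hamiltonian translates of the three curves, which separate the marked points in the same way. Two translates of one curve meet in two points $\theta^\pm$ outside $D^+$, with label $1$.
\end{itemize}

All our polygons have the following form. In clockwise order, there are some $\alpha$-sides, then some sides on translates of $\ell$, then of $A$, then of $B$. Any of these groups may be empty. For a class $\psi$ of such polygons, let $\xi^\psi=\prod\xi_k^{n_{z_k}(\psi)}$. Let $\nu(\psi)$ be the signed number of times its $B$-sides, traversed clockwise, cross $\{y=0\}$ upwards. Define
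\begin{equation}\label{eq:wt}
\wt(\psi)=T^{\nu(\psi)}\cdot\omega\cdot\xi^\psi\cdot e .
\end{equation}
Here $e$ is the label of the input at which the boundary passes from $\ell$ to $A$ or $B$, and $\omega\in\{\sigma,\tau\}$ is the label of the input at which it passes from $A$ to $B$. A factor is omitted if there is no such input.

Suppose that $\psi$ is non-negative and has an $\alpha$-side. Then $\xi^\psi$ lies in $S_1$ if $e=a_*$, and in $S_0$ otherwise. It lies in $R$ if there is no $\ell$-side, and in $R'$ if there is no $A$-side. So \eqref{eq:wt} is an element of $R'$, of $\cN_{p/q}$ or of $\cK$, and no negative powers of $U$ occur. Weights are compatible with splicing, because $\nu$ and the multiplicities are additive.

\begin{lem}\label{lem:torus}
The intersection points can be given integer degrees with the following properties.
\begin{enumerate}
\item The points $x_j,\theta_\sigma,\theta_\tau,\theta^+$ have degree $0$. The points $\theta^-$ and the other two points of $A\cap B$ have degree $-1$.
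\item For each class $\psi$ without $\alpha$-sides there is an integer $k$ such that $\wt(\psi)$ is $U^k$ times the label of the output, and
$$\ind(\psi)=\textstyle\sum\deg(\text{inputs})-\deg(\text{output})+2k .$$
\item Count such a class with coefficient $U^k$. Then $\CF(\ell,B)$ is homotopy equivalent to a free $\F[U]$-module generated in degree $0$, and $m_2(x_0+\dots+x_{q-1},\theta_\sigma+\theta_\tau)$ is a boundary.
\end{enumerate}
\end{lem}
\begin{proof}
The boundary of $\psi$ is null-homologous, so it lifts to a closed loop in the plane. Hence $\psi=\psi_0+k[\T]$, where $\psi_0$ is the projection of the compact chain bounded by this loop. Adding $[\T]$ multiplies the weight by $U$ and adds $2$ to the index, so it suffices to consider $\psi_0$.

Grade the curves by lifting their tangent angles to $\mathbb R$. This gives degrees for which the index formula holds for planar classes. The curves $A$ and $B$ are graphs over the $y$-axis, so the degree of a point of $A\cap B$ depends only on the direction of crossing. The $x_j$ all have the same degree, since $\ell$ is transverse to the vertical. So we can normalize as in (1).

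Suppose that $\psi_0$ has an input labelled $\sigma$. Up to translates, its loop lies in $\tilde\ell\cup A_j\cup B_j$. The curve $\tilde\ell$ meets $B_j$ only in the strip $j+2\rho<x<j+1-2\rho$. It follows that no lift of $z_2$ or $z_3$ lies in a bounded complementary region of this union. So $\xi^{\psi_0}$ is $v^s$, or $\xi_1v^s$ if $e=a_*$, where $s\in\Z$ measures the rise of the $A$-sides. Since $\sigma v=T\sigma$ and $\sigma a_t=b_t$ for $1\le t\le q$, the weight is the label of the output. For an input labelled $\tau$ the loop lies in $\tilde\ell\cup A_j\cup B_{j-1}$ and encloses no lift of $z_1$ or $z_4$. Now use $\tau u=T^{-1}\tau$ and $\tau a_t=b_{t+p}$ for $0\le t\le q-1$, and note that passing from $A_j$ to $B_{j-1}$ adds $p$ to the position. In the remaining cases the loop encloses no marked point. This proves (2).

The complex $\CF(\ell,B)$ is the sum, over $j$ modulo $q$, of the planar complexes $\CF(\tilde\ell,B_j)$. Each has homology of rank one, since a compactly supported isotopy makes the two curves meet once. The point $\theta_\sigma$ is the top generator for an isotopy from $A$ to $B$ which avoids $z_2,z_3$ and carries $A_j$ to $B_j$. Its triangle map is therefore an isomorphism on homology, with coefficients twisted by the height. So $m_2(x_j,\theta_\sigma)$ generates the homology of $\CF(\tilde\ell,B_j)$. For the same reason so does $m_2(x_{j+1},\theta_\tau)$. Both have degree $0$, so they are homologous. Summing over $j$ proves (3).
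\end{proof}

These curves form an admissible diagram. Indeed, the periodic domain between $A$ and $B$ has multiplicity $0$ or $1$ at the marked points, and multiplicities $-1$ and $2$ in the two small bigons. The thin domains between translates have signed area zero.

Now take $n$ disjoint tori $\T_1,\dots,\T_n$, with the slopes $p_i/q_i$. Order the symbols by $\ell<A<B$, and identify them with $0,1,2$. For $\e\in\{\ell,A,B\}^n$ let $\beta_\e$ consist of a translate of the curve $\e_i$ in each $\T_i$. For $\e<\e'$, lemma \ref{lem:torus} makes $\CF(\beta_\e,\beta_{\e'})$ a graded complex over $\F[U_1,\dots,U_n]$, with $\deg U_i=-2$. The map $m_k$ has degree $k-2$. Write $|\e'-\e|=\sum(\e_i'-\e_i)$.

If $|\e'-\e|=1$, define a cycle $\Delta_{\e\e'}$ as follows. In the torus where $\e$ and $\e'$ differ, it is $\sum_jx_j$ or $\theta_\sigma+\theta_\tau$. In the other tori it is $\theta^+$.

\begin{prop}\label{prop:twisted}
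These cycles extend to chains $\Delta_{\e\e'}$ of degree $|\e'-\e|-1$, for all $\e<\e'$, such that
$$\sum_{\e=\e^0<\dots<\e^k=\e'}m_k(\Delta_{\e^0\e^1},\dots,\Delta_{\e^{k-1}\e^k})=0 .$$
If $\e,\e'\in\{A,B\}^n$ and $|\e'-\e|\ge2$, then $\Delta_{\e\e'}=0$.
\end{prop}
\begin{proof}
We use induction on $|\e'-\e|$. By associativity, the sum of the terms with $k\ge2$ is a cycle of degree $|\e'-\e|-2$. We must show that it is a boundary. On a disjoint union, $m_1$ is the tensor product differential and $m_2$ is the tensor product of the triangle maps. By lemma \ref{lem:torus} the homology vanishes in positive degrees, which settles the case $|\e'-\e|\ge3$.

Let $|\e'-\e|=2$. If two coordinates change, there are two terms. They are equal, because multiplication by $\theta^+$ carries each of $x_j,\theta_\sigma,\theta_\tau,\theta^+$ to the corresponding point for the translated curves. If one coordinate changes, use lemma \ref{lem:torus}(3). Finally, for $\e,\e'\in\{A,B\}^n$ there are no non-zero chains of positive degree.
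\end{proof}

\section{The comparison map}

Let $M$ be the exterior of $L$, with $\partial M=\T_1\sqcup\dots\sqcup\T_n$. Fix a small disk $E_i$ in the north-east quadrant of $D_i^+\setminus D_i$. A \emph{tunnel system} is a collection $\Gamma$ of disjoint arcs in $M$, with ends in the $E_i$, such that $M\setminus\nd(\Gamma)$ is a handlebody. The boundary $\Sigma$ of this handlebody is obtained from $\partial M$ by attaching tubes. Let $\delta$ be the set of their belt circles.

A \emph{diagram} $H=(\Gamma,\alpha)$ consists of a tunnel system and a system of attaching curves $\alpha$ for the handlebody, such that each component of $\Sigma\setminus\alpha$ contains exactly one $D_i$. We add translates of $\delta$ to each $\beta_\e$, and multiply each $\Delta_{\e\e'}$ by the points $\theta^+$ in the tubes. By (F2), proposition \ref{prop:twisted} remains true on $\Sigma$. With the points $z_2,z_4$ of each disk as base points, $(\Sigma,\alpha,\beta_\e)$ is a Heegaard diagram for $(Y,L)$ when $\e=(A,\dots,A)$, and for $(Y_r,L_r)$ when $\e=(\ell,\dots,\ell)$.

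Put $N_\ell=R'$ and $N_\e=\bigotimes_iN_{\e_i}$. Let $\cT(H)$ be generated by the elements $\x\otimes e$, where $\e$ is arbitrary, $\x$ is a generator for $(\alpha,\beta_\e)$, and $e\in N_\e$. Its differential is
$$\x\longmapsto\sum_{k\ge0}m_{k+1}(\x,\Delta,\dots,\Delta),$$
where each polygon acts on $e$ by the product of its weights \eqref{eq:wt} in the $n$ tori. By proposition \ref{prop:twisted} and associativity, $\cT(H)$ is a complex over $(R')^{\otimes n}$, filtered by $\e$. The boundary degenerations on the two sides each contribute $\sum U_i$, and they cancel as in link Floer homology.

The polygons with all $\e$ in $\{A,B\}^n$ have weights in $\cK^{\otimes n}$. They define a type $D$ module $\cX(H)$, independent of $r$. This is the construction of \cite{Zgen}, in its $U$-adic form.

For $J\subset\{1,\dots,n\}$, let $\X^J(H)$ be the subquotient of $\cT(H)$ on which $\e_i\neq\ell$ exactly when $i\in J$. Thus
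$$\X^\emptyset(H)=\CFL(Y_r,L_r),\qquad \X^{\{1,\dots,n\}}(H)=\cX(H)\boxtimes\cN_r .$$
For $i\notin J$, the part of the differential from $\X^J$ to $\X^{J\cup\{i\}}$ is a chain map $\Pi^{J,i}$. We define
$$\Pi_r=\Pi^{\{1,\dots,n-1\},n}\circ\dots\circ\Pi^{\{1\},2}\circ\Pi^{\emptyset,1}.$$

We write $\CF(\alpha,\beta_\e)$ for the complex at the vertex $\e$, with coefficients $R'$, $R$ or $R_B$ in the $i$-th factor according to $\e_i$.

\begin{lem}\label{lem:flip}
Let $\e'$ be obtained from $\e$ by changing one entry $A$ to $B$. Each of the triangle maps $\sigma,\tau:\CF(\alpha,\beta_\e)\to\CF(\alpha,\beta_{\e'})$ becomes a homotopy equivalence when the scalars of its source are extended along the corresponding homomorphism $R\to R_B$.
\end{lem}
\begin{proof}
For $\sigma$, the extended weights record the multiplicity at $z_2$ in the exponent of $U$, and the rise of the $A$- and $B$-sides in the exponent of $T$. The two systems are related by isotopies and handleslides over $\delta$ which avoid $z_2$, and $\theta_\sigma$ gives the top generator. So this is the usual change-of-diagram map with twisted coefficients. For $\tau$, replace $z_2$ by $z_4$.
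\end{proof}

\section{Cobordisms}

We use three moves on diagrams. We also allow diffeomorphisms which preserve the belt circles and are the identity outside the disks $E_i$ and the tubes.
\begin{enumerate}
\item Add a tube with feet in the $E_i$, and add its belt circle to $\alpha$. This attaches a $1$-handle to $M\times I$.
\item Replace $\alpha$ by $\alpha'$. Either $\alpha'$ is obtained by isotopies and handleslides away from the $D_i$, or it is obtained by replacing one curve with a curve which meets it once and misses the others. In the second case this attaches a $2$-handle.
\item Undo move (1). This attaches a $3$-handle.
\end{enumerate}
Each move induces a filtered chain map $\cT(H)\to\cT(H')$. For moves (1) and (3) it is the handle map of (F2). For move (2) it is
$$\x\longmapsto\Theta_*(\x)=\sum_{k\ge0}m_{k+2}(\Theta,\x,\Delta,\dots,\Delta),$$
where $\Theta\in\CF(\alpha',\alpha)$ is the top generator. The map $\Theta_*$ is defined for any cycle $\Theta$. By associativity, its homotopy class depends only on the homology class of $\Theta$, and $\Theta'_*\Theta_*\simeq m_2(\Theta',\Theta)_*$. The same formulas define morphisms $\cX(H)\to\cX(H')$, which do not depend on $r$. Isotopies of $\alpha$ give canonical equivalences in this way, so we are free to wind whenever admissibility requires it.

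\begin{lem}\label{lem:moves}
Let $(W,C)$ be a cobordism, and let $H_0,H_1$ be diagrams for its ends. Some sequence of moves from $H_0$ to $H_1$ gives a handle decomposition of the exterior $X$ of $C$.
\end{lem}
\begin{proof}
First let $X=M\times I$. Two diagrams with the same tunnel system differ by move (2).

Suppose that $\gamma$ is a boundary parallel arc in $M\setminus\nd(\Gamma)$, with ends in the $E_i$. The handlebody $M\setminus\nd(\Gamma\cup\gamma)$ has a compressing disk whose boundary $\eta$ meets the new belt circle once. Complete $\eta$ to a system $\alpha\cup\eta$, with $\alpha$ disjoint from the new tube. Then $(\Gamma,\alpha)$ is a diagram. Applying move (1) and then replacing the belt circle by $\eta$ gives $(\Gamma\cup\gamma,\alpha\cup\eta)$, and the two handles cancel. So we may add a boundary parallel arc, and dually we may remove one.

By the Reidemeister--Singer theorem, two tunnel systems are related by adding and removing trivial arcs, by isotopies, and by slides. A slide moves one end of an arc $\gamma$ along a path on the boundary of $M\setminus\nd(\Gamma\setminus\gamma)$. We may assume that the path avoids the $D_i$ and ends in some $E_i$. We may also assume that it is embedded, since such paths generate the fundamental groupoid. Let $\gamma'$ be the resulting arc. The disk swept out by the slide shows that each of $\gamma,\gamma'$ is boundary parallel in the presence of the other. So the slide is realized by adding $\gamma'$ and then removing $\gamma$.

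A general $X$ is built from $M_0\times I$ by attaching handles of index $1$, $2$ and $3$ in the interior. A $1$- or $3$-handle is move (1) or (3) on a suitable diagram. For a $2$-handle, choose a tunnel system for which the attaching circle is a core of the handlebody; the handle is then move (2). The product case connects consecutive diagrams.
\end{proof}

Let $s$ be such a sequence, with induced maps $\cT(s)$ and $\cX(s)$. By (F1), the map at a vertex $\e\in\{\ell,A\}^n$ is the link cobordism map of the corresponding filling of $X$. At the two extreme vertices it is $F_{W_r,C_r}$ and $F_{W,C}$. By lemma \ref{lem:flip}, the map at any other vertex is obtained from one of the link cobordism maps by extending scalars, up to homotopy equivalence. Since $\cT(s)$ is a filtered chain map, it commutes with each $\Pi^{J,i}$ up to homotopy. Hence
\begin{equation}\label{eq:natural}
\Pi_r\circ F_{W_r,C_r}\simeq(\cX(s)\boxtimes\mathrm{id})\circ\Pi_r .
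\end{equation}
If $X$ is a product, all the vertex maps are homotopy equivalences, and so $\cX(s)$ is one as well.

To remove the dependence on $s$, we represent morphisms by classes in the Floer homology of a closed manifold. This idea comes from \cite{LOT}.

\begin{prop}\label{prop:functor}
The homotopy class of $\cX(s)$ depends only on $(W,C)$, $H_0$ and $H_1$.
\end{prop}
\begin{proof}
Choose a second disk $E_i'$ next to $E_i$, in the same quadrant. Let $H_*=(\Gamma_*,\alpha_*)$ be a diagram for $M_0$ whose tunnels are parallel copies of those of $H_0$, with ends in the $E_i'$. Let $\delta_*$ be its belt circles. After isotopies supported in these quadrants, $\alpha_*$ avoids the $E_i$, and the $\alpha$-curves of all other diagrams avoid the $E_i'$.

Let $H=(\Gamma,\alpha)$ be a diagram for any exterior $M$. On the surface with both sets of tubes, put
$$G(H)=\CF(\alpha\cup\delta_*,\ \alpha_*\cup\delta).$$
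This is a Floer complex of the closed manifold $M\cup_\partial(-M_0)$, with $n$ base points. A cycle $\Theta\in G(H)$ gives a morphism
$$\Lambda_H(\Theta)=F_3\circ\Theta_*\circ F_1:\cX(H_*)\longrightarrow\cX(H),$$
where $F_1$ adds the tubes of $\Gamma$ and $F_3$ removes those of $\Gamma_*$.

A move $s:H\to H'$ is also a move on the diagram defining $G(H)$, and we claim that
$$\cX(s)\circ\Lambda_H(\Theta)\simeq\Lambda_{H'}(G(s)\Theta).$$
For moves (1) and (3) these are the two statements of (F2). For move (2), use (F2) to commute the move with $F_3$, and then use associativity. The same relation then holds for sequences of moves. If $s$ represents $(W,C)$, then $G(s)$ is the cobordism map of $X\cup(-M_0\times I)$. Regarding the base points as an unlink, (F1) shows that $G(s)$ is independent of $s$ up to homotopy.

It remains to find $\Theta$ such that $\Lambda_{H_0}(\Theta)$ is a homotopy equivalence. The tunnels of $H_0$ and $H_*$ are pairwise parallel. As in lemma \ref{lem:moves}, we can pass from $H_*$ to $H_0$ by adding all the tunnels of $H_0$ and then removing all those of $H_*$. We may perform all moves (1) first and all moves (3) last. Let $\Theta$ be the product of the top generators of the moves (2) in between. Then $\Lambda_{H_0}(\Theta)$ is the morphism of a sequence representing a product cobordism, so it is an equivalence.
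\end{proof}

Applied to products, the proposition shows that the modules $\cX(H)$ form a transitive system $\cX(Y,L)$. We define $\cX(W,C)=\cX(s)$. Sequences can be concatenated, so this is a functor. Together with \eqref{eq:natural}, this proves all of theorem \ref{thm:main} except that $\Pi_r$ is an equivalence.

\section{The comparison map is a homotopy equivalence}

Fix $i$, and fix the coordinates $\e_j$ for $j\ne i$. Let $\cZ(H)$ be the corresponding subquotient of $\cT(H)$, reduced modulo $\fu$. It has three terms, indexed by $\e_i=\ell,A,B$. Call $M$ \emph{good} if $\cZ(H)$ is contractible. This does not depend on $H$, because a product cobordism gives a filtered map which is a homotopy equivalence on each term. We write $p/q$ for $p_i/q_i$.

\begin{lem}\label{lem:base}
Let $c\subset\T_i$ be a curve of class $(1,d)$ with $d<p/q$. Let $V_c$ be the solid torus with boundary $\T_i$ in which $c$ bounds a disk. Then every exterior of the form $V_c\#M'$ is good.
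\end{lem}
\begin{proof}
Put $p'=p-dq>0$. Choose a diagram in which the only $\alpha$-curve meeting $\T_i\setminus E_i$ is a copy of $c$. We take it to avoid $D_i^+$, to meet $A$ once, and to meet $\ell$ in $p'$ points. Cutting along $\partial E_i$ splits every class of polygons into a torus part and a remaining part.

For $\e_i=\ell$ or $A$, the torus part of a bigon is a multiple of $[\T_i]$. Modulo $\fu$ only the multiple zero contributes. So the first two terms of $\cZ(H)$ are
$$\bigoplus_{y\in c\cap\ell}P\,y\qquad\text{and}\qquad\bigoplus_{t\in\Z}P\,a_t .$$
Here $P$ is the complex of the rest of the diagram, with its coefficients, in which disks may not cover the cut.

Fix a lift $\tilde c$. Lift each generator of the third term to $\tilde c\cap B_0$, and rescale it by the power of $T$ which records its height relative to $\tilde c\cap A_0$. Then $T$ appears neither in the differential nor in $\sigma$, and the third term has the form $\bigoplus_tP'b_t$. The triangles for $\tau$ end on $B_{-1}$. Translation by $(1,d)$ carries $\tilde c\cap B_{-1}$ to $\tilde c\cap B_0$, so they all have the factor $T^{-d}$. The map from the second term to the third is therefore
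$$\x a_t\longmapsto\kappa_t\,\sigma_0(\x)\,b_t+\kappa_t'\,\tau_0(\x)\,b_{t+p'} .$$
By lemma \ref{lem:flip}, $\sigma_0,\tau_0:P\to P'$ are homotopy equivalences. By \eqref{eq:N}, modulo $\fu$ we have
$$\kappa_t=1\ \ (t\ge1),\qquad\kappa_t=0\ \ (t<0),\qquad\kappa'_t=1\ \ (t\le q-1),\qquad\kappa'_t=0\ \ (t>q).$$
Let $\X$ be the cone of this map. We must show that the first term maps to $\X$ by a homotopy equivalence.

Lift $y\in c\cap\ell$ to $\tilde\ell$, and let $\tilde c_y$ be the lift of $c$ through this point. Let $A_j$ be the first vertical line to its right, and let $t(y)$ be the position of $\tilde c_y\cap A_j$. This point lies below $\tilde\ell$. The point $\tilde c_y\cap A_{j-1}$ lies above $\tilde\ell$ and has position $t(y)+p'$. Hence
$$1-p'\le t(y)\le q-1 .$$
The points $y$ correspond to the lifts of $c$ modulo translation by $(q,p)$. Raising a lift by $1$ adds $q$ to its positions, and $q$ is prime to $p'$. So the $t(y)$ represent each residue class modulo $p'$ exactly once.

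The projection $\pi:\X\to\bigoplus_yP\,a_{t(y)}$ is a homotopy equivalence. To see this, work in the residue class of $t(y)$. Match $Pa_t$ with $P'b_t$ when $t>t(y)$, and with $P'b_{t+p'}$ when $t<t(y)$. By the inequalities above, the matched entries are $\sigma_0$ and $\tau_0$. Only finitely many other entries are non-zero, and they lead away from $t(y)$. So the kernel of $\pi$ is the cone of a triangular map with homotopy equivalences on the diagonal.

Finally, we compute the composite of $\pi$ with the map from the first term. It counts triangles with sides on $\alpha$, $\ell$ and $A$. The torus part of a triangle with input $y$ lifts to $\tilde c_y\cup\tilde\ell\cup A_{j+k}$ for some $k$, and its weight is then a multiple of $a_{t(y)-kp'}$. So the composite is diagonal, and only $k=0$ contributes. Up to multiples of $[\T_i]$, the torus part is then the embedded triangle bounded by $\tilde c_y$, $\tilde\ell$ and $A_j$. This triangle meets lifts of $D_i^+$ only in their western halves. Its weight is $a_{t(y)}$, and it does not cover $E_i$. Thus the count is a product. The torus contributes $1$, and the rest of the diagram contributes the triangle map $P\to P$ for a small translation, which is a homotopy equivalence.

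The triple $(c,\ell,A)$ may have periodic domains which violate admissibility, so strictly speaking $c$ should be wound first. This does not affect the argument. The pair $(c,\ell)$ and the triple $(c,A,B)$ are admissible. In the last step we prescribed the input $y$ and the index of the output $a_t$, which determines the $\ell$- and $A$-sides. So those periodic domains do not enter the count, or the quadrilaterals which show that it is invariant under winding.
\end{proof}

\begin{lem}\label{lem:zero}
Suppose that the exterior of $(W,C)$ contains in its interior a compact four-manifold $Z$, bounded by a three-torus, with $b_2^+(Z)>0$. Then the map induced by $(W,C)$ at every vertex $\e$ is null-homotopic.
\end{lem}
\begin{proof}
By lemma \ref{lem:flip} it is enough to consider $\e\in\{\ell,A\}^n$, where the map is a link cobordism map. Isotope a small disk of one annulus, meeting one dividing arc, along a path into $Z$. By (F1) the map factors through the tensor product of the identity with the invariant of $Z$ and a trivial disk. That invariant is the relative invariant of $Z$ in the completed group $\HF^-(\partial Z)$, with scalars extended. By (F4), it is $U$-torsion in each $\mathrm{Spin}^c$ structure, and the group is torsion-free. So it vanishes.
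\end{proof}

\begin{prop}\label{prop:good}
Every exterior $M$ is good.
\end{prop}
\begin{proof}
Choose an integer $d<p/q$, and let $c,c'$ have classes $(1,d)$ and $(1,d-1)$. They meet once. Take $72$ tori in $M$ parallel to $\T_i$, numbered towards the boundary. Put a knot $J_k$ on the $k$-th torus, alternately of class $c$ and $c'$, and frame it by the torus. Let $M^k$ be the result of $(-1)$-surgery on $J_1,\dots,J_k$.

The knot $J_{k+1}$ is boundary parallel in $M^k$. So $0$-surgery on it gives the connected sum of $V_c$ or $V_{c'}$ with a Dehn filling of $M^k$. This is good by lemma \ref{lem:base}. By (F3), the $2$-handle attached along $J_{k+1}$ with framing $-1$ induces a homotopy equivalence $\cZ(M^k)\to\cZ(M^{k+1})$. Inserting product cobordisms to change diagrams, we obtain filtered homotopy equivalences
$$\cZ(M^0)\longrightarrow\cZ(M^{24})\longrightarrow\cZ(M^{48})\longrightarrow\cZ(M^{72}).$$

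Each of the three cobordisms contains a copy of $\T\times I\times I$ with $24$ handles attached. This is a genus one Lefschetz fibration over the disk, whose monodromy is the twelfth power of the product of the Dehn twists along $c$ and $c'$. It is the complement of a regular fiber in an elliptic $K3$ surface. So its boundary is a three-torus and it has $b_2^+=2$.

By lemma \ref{lem:zero}, each of the three maps is null-homotopic on each of the three terms of $\cZ$. Each is therefore homotopic to a map which strictly increases $\e_i$, and their composite is null-homotopic. The composite is also a homotopy equivalence, so $\cZ(M^0)$ is contractible.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Filter the cone of $\Pi^{J,i}$ by the coordinates other than the $i$-th. Modulo $\fu$, the graded pieces are complexes $\cZ(H)$. By proposition \ref{prop:good}, the cone is contractible modulo $\fu$. It is the completion of a free module, so a contraction lifts to a map $h$. The chain map $\partial h+h\partial$ is congruent to the identity modulo $\fu$, and hence is invertible. So the cone is contractible, and $\Pi_r$ is a homotopy equivalence. The remaining statements were proved in section 5.
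\end{proof}

\begin{remark}
Some components may be left unsurgered. For such a component one takes $\cN_\infty=R\oplus0$ and keeps $\e_i=A$ throughout the proof.
\end{remark}

\section{Knots in homology spheres}

Let $K$ be a Seifert framed knot in a homology sphere $Y$. Then $\B=\CF^-(Y)\otimes\F[T^{\pm1}]$. Write $\mathrm{Al}$ for the Alexander grading, in which $u,v,T$ have degrees $-1,1,1$. Since $\lambda$ is null-homologous in $M$, we may grade $\B$ so that both $\sigma$ and $\tau$ preserve $\mathrm{Al}$.

We first record the decomposition of the cone by relative $\mathrm{Spin}^c$ structures. Write $t=q\,k(t)-pj$ with $0\le j<q$. Let $\chi(t)=1$ if $t\in\{0,-q,-2q,\dots\}$, and $\chi(t)=0$ otherwise. Set
$$\fs(\x\otimes a_t)=\mathrm{Al}(\x)+k(t)+p\chi(t),\qquad\fs(\x\otimes b_t)=\mathrm{Al}(\x)+k(t),\qquad\fs(v')=-\fs(u')=p .$$

\begin{prop}
Up to an overall shift, $\Pi_{p/q}$ carries the grading by relative $\mathrm{Spin}^c$ structures to $\fs$. If $p\ne0$, it preserves the two relative Maslov gradings on each $\mathrm{Spin}^c$ summand, where the cone is graded by the indices of its bigons and triangles.
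\end{prop}
\begin{proof}
Lift a generator $\y$ of the dual complex to the part of $\tilde\ell$ between $A_0$ and $A_q$. Consider a polygon from $\y$ to $\x$ with weight $(u')^{e}(v')^{e'}a_t$. Its lifted $\beta$-sides end on $A_{j+sq}$, just below the height $k(t)+sp$, for some $s\in\Z$. Counting the passages of the $\ell$-side through $D$ gives $s=e'-e+\chi(t)$. So $\fs$ of the output is $\mathrm{Al}(\x)$ plus this height. The height is the $\mu$-coordinate in $H_1(M)=\Z$, and the boundary of a polygon is null-homologous in $M$. Hence this number is the relative $\mathrm{Spin}^c$ class of $\y$, up to a constant. Outputs $\x\otimes b_t$ are treated in the same way, with $s=e'-e$.

Let $p\neq0$. Two triangles $\psi$ from $\y$ to $\x\otimes a_t$ differ by a periodic domain whose boundary does not involve $A$. Since $Y_{p/q}$ is a rational homology sphere, this is a multiple of $[\Sigma]$ plus thin domains. So $\ind(\psi)-2e$ and $\ind(\psi)-2e'$ depend only on $\y$ and $\x\otimes a_t$. The same holds for triangles with sides on $\alpha,\ell,B$, after correcting by the degree of the input in $\ell\cap B$. Every quadrilateral class splits into such a triangle and a class as in lemma \ref{lem:torus}. These numbers define two gradings on the cone for which $\Pi_{p/q}$ is homogeneous. By additivity of the index, they agree with the gradings given by bigons and triangles.
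\end{proof}

\begin{proof}[Proof of theorem \ref{thm:knots}]
Write $\cX(W,C)=(f,g,h_\sigma,h_\tau)$. By lemma \ref{lem:flip}, $g$ is obtained from $f$ by inverting $v$. So it is the map of $W$ on $\CF^-$, tensored with $\F[T^{\pm1}]$, and it is a homotopy equivalence by hypothesis.

The cone of $\cX(W,C)\boxtimes\mathrm{id}$ has the contractible subcomplex $\Cone(g)\otimes N_B$, with quotient $Q\otimes N_A$. By theorem \ref{thm:main}, this proves the first statement in (1). Now set $v'=1$ and $u'=0$. Then $F_{W_r,C_r}$ becomes the chain map inducing $\widehat F_{W_r}$. By \eqref{eq:N}, $N_A$ becomes the free $R/(U)$-module on $a_0,\dots,a_{q-1}$. This gives the dimension formula.

In (2) we have $\B_0\simeq\B_1\simeq R_B$. Normalize the gradings modulo $2$ so that these modules are even. The morphism $\cX(W,C)$ is homogeneous modulo $2$, and it is even because $g$ is an equivalence. This means that $f$ and $g$ are even, while $h_\sigma$ and $h_\tau$ are odd.

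It suffices to show that an even morphism with $f\simeq0$ is null-homotopic. By lemma \ref{lem:flip} it has $g\simeq0$, so it is homotopic to a morphism $(0,0,h_\sigma,h_\tau)$. Then $h_\sigma$ and $h_\tau$ are odd cycles in complexes of semilinear maps $\A_0\to\B_1$. By lemma \ref{lem:flip}, these complexes are homotopy equivalent to $\mathrm{Hom}(\B_0,\B_1)\simeq R_B$, which has no odd homology. So both cycles are boundaries.
\end{proof}

We end with an example. Let $\Phi$ and $\Psi$ be the derivatives of the differential of a knot Floer complex with respect to its two variables. Moving the base points once around the knot induces $1+\Phi\Psi$, and the square of this map is homotopic to the identity \cite{Sa,Zquasi}.

\begin{cor}
Let $K$ be a knot in an integer homology sphere $L$-space, and let $q$ be odd. Then $\Phi\Psi\simeq0$ on the knot Floer complex of $K_{p/q}$.
\end{cor}
\begin{proof}
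Take $C=K\times I\subset Y\times I$, and change the parametrization of its neighborhood by one full rotation in the direction $\mu$. The decorated annulus is unchanged, so $F_{W,C}$ is the identity. By theorem \ref{thm:knots}(2), $F_{W_r,C_r}$ is homotopic to the identity. On the other hand, $\mu$ winds $\pm q$ times around $K_{p/q}$. So $F_{W_r,C_r}\simeq(1+\Phi\Psi)^{q}\simeq1+\Phi\Psi$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $K$ be the dual knot of $(+1)$-surgery on the figure-eight knot, and apply the same rotation. Again $F_{W,C}$ is the identity. An integral surgery on $K$ has the figure-eight knot as its dual, and there the surgered cobordism induces $1+\Phi\Psi$. This is not the identity, since the complex of the figure-eight knot has a summand which is a square with sides of length one. So theorem \ref{thm:knots}(2) fails for general homology spheres, and the homotopies $h_\sigma,h_\tau$ in theorem \ref{thm:main} carry information which $F_{W,C}$ does not.
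\end{remark}

\end{document}
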